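\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\ri}{\mathrm{i}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\Large\bf The $BC(n)$ Sutherland model with two types of particles
from the spectral theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
Ayadi and Feh\'er identified the hyperbolic $BC(n)$ Sutherland model with two
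types of particles and three couplings with a Hamiltonian reduction of free
motion on $SU(n,n)$. We give an elementary proof of their theorem. The moment
map constraint is written as two linear relations involving a Hermitian matrix.
These force the matrix to have simple spectrum and single out an eigenbasis,
which fixes the gauge completely. No structure theory of symmetric spaces is
used. Liouville integrability follows, and one diagonalization gives both the
positions and the momenta along each of the commuting flows.
\end{abstract}

\section{Introduction}

Sutherland systems in which like particles repel and unlike particles attract
go back to Calogero \cite{Cal}, who produced them by an imaginary translation of
some of the coordinates. Their origin in free motion on affine symmetric spaces
was found by Olshanetsky and Rogov \cite{OR}, and Hashizume \cite{Ha} extended
this to other root systems, reaching two independent couplings for $BC(n)$.
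Reductions with three couplings were constructed by Feh\'er and Pusztai
\cite{FP} for one type of particle, and by Ayadi and Feh\'er \cite{AF} for two.

To write down the model of \cite{AF}, put $\epsilon_j=+1$ for $1\leq j\leq m$
and $\epsilon_j=-1$ for $m<j\leq n$, and let $w_{+1}(z)=\sinh^{-2}z$ and
$w_{-1}(z)=-\cosh^{-2}z$. The Hamiltonian is
\begin{equation}\label{H}
\begin{split}
H={}&\frac12\sum_{j=1}^n p_j^2
+\kappa^2\sum_{1\leq j<k\leq n}
\bigl(w_{\epsilon_j\epsilon_k}(q_j-q_k)+w_{\epsilon_j\epsilon_k}(q_j+q_k)\bigr)\\
&+\frac12\sum_{j=1}^n
\Bigl(\frac{(x-y)^2}{\sinh^2 2q_j}+xy\,w_{\epsilon_j}(q_j)\Bigr),
\end{split}
\end{equation}
where the real constants $\kappa,x,y$ are assumed throughout to satisfy
\begin{equation}\label{couplings}
\kappa>0,\qquad x^2\neq y^2 .
\end{equation}
The main result of \cite{AF}, Theorem 3.4 there, exhibits a global cross section
for a reduction of free motion on $G=SU(n,n)$ by a subgroup $G_+\times G^+$ of
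$G\times G$. It identifies the whole reduced phase space with the phase space of
\eqref{H}, and Liouville integrability is its corollary.

The proof in \cite{AF} rests on the generalized Cartan decomposition
$G=G_+AG^+$ and its uniqueness properties, quoted from the theory of semisimple
symmetric spaces \cite{Sch}. The Lie algebra is split into four subspaces by two
involutions, and the constraint is solved in each of them, block by block. The
only later treatment known to us \cite{F} uses the same decomposition and refers
to \cite{AF} for this example. For one type of particle, \cite{FP} and
\cite[Lemma 2]{P} start likewise from the ordinary Cartan decomposition.

We proceed in the opposite order and impose the constraint before decomposing
the group element. In terms of the Hermitian matrix $X=gDg^\dagger$, where
$g\in G$ and $D$ is the diagonal matrix of charges, the constraint takes the
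form \eqref{C} below. Evaluating it on an eigenvector of $X$ gives one scalar
identity, which shows that the spectrum is simple and normalizes the
eigenvectors. The existence and uniqueness of the representative of each orbit,
and the freeness of the action, then come from a single argument. One linear
equation gives all off-diagonal entries of the Lax matrix, whatever the charges.
Apart from linear algebra, we need only the standard facts about symplectic
quotients that give meaning to the statement.

The reduction, the cross section and the Lax matrix are those of \cite{AF}, and
integrability is deduced from the theorem in the same way as there. The matrix
$X$ also occurs in \cite{AF}, after the theorem, as a tool for computing
trajectories. Controlling eigenvalues through a commutation relation with a rank
one term is the classical idea of Kazhdan, Kostant and Sternberg \cite{KKS}; see
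\cite{R,PG} for its use with Lax matrices. Our contribution is to make this idea
do the work of the generalized Cartan decomposition.

Section 2 sets up the notation, and Section 3 contains the proof and its
consequences.

\section{Group theoretic preliminaries}

Fix integers $n\geq1$ and $0\leq m\leq n$. The indices $j,k$ run from $1$ to $n$,
and $a,b$ from $1$ to $2n$. We write $a'$ for the index that differs from $a$ by
$n$, and set $\epsilon_{j'}=\epsilon_j$. The matrices
\begin{equation}
Q=\begin{bmatrix}0&\one_n\\ \one_n&0\end{bmatrix},\qquad
D=\diag(\epsilon_1,\dots,\epsilon_{2n})
\end{equation}
commute, and both square to $\one=\one_{2n}$. Let
\begin{equation}
G=SU(n,n)=\{g\in SL(2n,\bC)\mid g^\dagger Qg=Q\}.
\end{equation}
Inverting the defining relation gives $gQg^\dagger=Q$. The Lie algebra $\cG$
consists of the traceless matrices with $V^\dagger=-QVQ$, and carries the
invariant form $\langle V,W\rangle=\frac12\tr(VW)$. We use the subgroups
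\begin{equation}
\begin{split}
G_+&=G\cap U(2n)=\{\eta\in SU(2n)\mid \eta Q=Q\eta\},\\
G^+&=\{h\in G\mid hDh^\dagger=D\}.
\end{split}
\end{equation}
The form identifies $\cG$ and the Lie algebras $\cG_+$, $\cG^+$ of these
subgroups with their duals. The orthogonal projections onto $\cG_+$ and $\cG^+$
are
\begin{equation}\label{proj}
\pi_+(V)=\tfrac12(V-V^\dagger),\qquad \pi^+(V)=\tfrac12(V-DV^\dagger D).
\end{equation}
Every $h\in G^+$ satisfies $QhQ=(h^\dagger)^{-1}=DhD$, and so commutes with the
element $\ri QD$ of $\cG^+$.

To $g\in G$ we attach the invertible Hermitian matrix $X(g)=gDg^\dagger$. The
definitions give
\begin{equation}\label{X}
X(g)\,Q\,X(g)=Q,\qquad X(\eta gh^{-1})=\eta X(g)\eta^{-1}
\quad(\eta\in G_+,\ h\in G^+).
\end{equation}

Let $\cA\subset\cG$ be the space of real matrices $q=\diag(q_1,\dots,q_{2n})$
with $q_{a'}=-q_a$. For $q\in\cA$ we have
\begin{equation}\label{lambda}
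X(e^q)=\diag(\lambda_1,\dots,\lambda_{2n}),\qquad
\lambda_a=\lambda_a(q):=\epsilon_ae^{2q_a},\qquad \lambda_{a'}=1/\lambda_a .
\end{equation}
Call $q$ \emph{regular} if the $\lambda_a$ are distinct. Equivalently,
$q_j\neq0$ for all $j$, and $q_j\neq\pm q_k$ whenever $j\neq k$ and
$\epsilon_j=\epsilon_k$. We fix any connected component $\cA_c$ of the regular
set, for instance
\begin{equation}
q_1>\dots>q_m>0,\qquad q_{m+1}>\dots>q_n>0 .
\end{equation}
Choosing a component means prescribing the signs of the $q_j$ and the order of
the $|q_j|$ within each type. Hence:
\begin{itemize}
\item[$(*)$] A set of $2n$ real numbers different from $0,\pm1$, which is closed
under inversion and has $2m$ positive members, equals $\{\lambda_a(q)\}$ for
exactly one $q\in\cA_c$.
\end{itemize}

Finally, for $v\in\bC^{2n}$ with $Qv=v$ and $v^\dagger v=2n$, put
\begin{equation}\label{zeta}
\zeta(v)=\ri\kappa(vv^\dagger-\one)+\ri(x-\kappa)Q\in\cG_+ .
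\end{equation}
This matrix determines $v$ up to a phase, and
$\eta\zeta(v)\eta^{-1}=\zeta(\eta v)$ for $\eta\in G_+$. The matrices $\zeta(v)$
form a coadjoint orbit $\cO$ of $G_+$. It is the orbit $\cO_{\kappa,x}$ of
\cite{AF}, whose vector $u\in\bC^n$ corresponds to $v=(u,u)/\sqrt{2\kappa}$.
We write $\zeta^0$ for the point given by $v=(1,\dots,1)^T$. Its entries are
\begin{equation}\label{zeta0}
\zeta^0_{aa}=0,\qquad \zeta^0_{aa'}=\ri x,\qquad
\zeta^0_{ab}=\ri\kappa\quad(b\neq a,a').
\end{equation}

\section{Hamiltonian reduction}

We begin with the setting of \cite{AF}. The unreduced phase space is
\begin{equation}
P=T^*G\times\cO\simeq G\times\cG\times\cO=\{(g,J,\zeta)\},\qquad
\Omega=d\langle J,dg\,g^{-1}\rangle+\Omega_\cO,
\end{equation}
where $\Omega_\cO$ is the Kirillov--Kostant--Souriau form. The free Hamiltonians
are $H_k=\frac1{4k}\tr J^{2k}$. We have $dH_k=\langle V_k,dJ\rangle$, where
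$V_k\in\cG$ is the traceless part of $J^{2k-1}$. The flow of $H_k$ is
\begin{equation}\label{flow}
(g,J,\zeta)\mapsto(e^{tV_k}g,J,\zeta),
\end{equation}
since the contraction of its generator with $\Omega$ is
$-\langle V_k,dJ\rangle+\langle[J,V_k],dg\,g^{-1}\rangle=-dH_k$.

The group $G_+\times G^+$ acts on $P$, preserving each $H_k$, by
\begin{equation}\label{action}
(\eta,h)\cdot(g,J,\zeta)=(\eta gh^{-1},\eta J\eta^{-1},\eta\zeta\eta^{-1}),
\end{equation}
with the equivariant moment map
$\Phi=\bigl(\pi_+(J)+\zeta,\,-\pi^+(g^{-1}Jg)\bigr)$. The value
$\nu=(0,-\ri yQD)$ is fixed by the coadjoint action, and we set
\begin{equation}
P_c=\Phi^{-1}(\nu),\qquad P_\red=P_c/(G_+\times G^+).
\end{equation}

\begin{remark}\label{MW}
We use the Marsden--Weinstein theorem \cite{MW,OrtRat} in the following form.
Suppose that a proper Hamiltonian action has an equivariant moment map $\Phi$,
that $\nu$ is a fixed point of the coadjoint action, and that the action on
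$P_c=\Phi^{-1}(\nu)$ is free. Then $P_c$ is a submanifold, the quotient map
$\pi\colon P_c\to P_\red$ is a submersion onto a manifold, and
$\pi^*\Omega_\red=\Omega|_{P_c}$ for a unique symplectic form $\Omega_\red$.
The flow of an invariant Hamiltonian preserves $P_c$ and projects to the flow of
the induced function on $P_\red$.

The action \eqref{action} is proper, since $G_+$ is compact, $G^+$ is closed, and
$h=\tilde g^{-1}\eta g$ when $\tilde g=\eta gh^{-1}$. The subgroup
$Z=\{(z\one,z\one)\mid z^{2n}=1\}$ acts trivially.\footnote{In the arXiv version
of \cite{AF} this subgroup is given as $\bZ_n$ instead of $\bZ_{2n}$. The
difference has no effect on the theorem.} We shall see that
$(G_+\times G^+)/Z$ acts freely on $P_c$.
\end{remark}

By \eqref{proj}, the second component of $\Phi=\nu$ reads
\[
g^{-1}Jg-Dg^\dagger J^\dagger(g^\dagger)^{-1}D=2\ri yQD .
\]
Multiply this by $g$ on the left and by $Dg^\dagger$ on the right. With $X=X(g)$,
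the equations of $P_c$ become
\begin{equation}\label{C}
J-J^\dagger=-2\zeta,\qquad JX-XJ^\dagger=2\ri yQ .
\end{equation}
The next lemma is the heart of the proof.

\begin{lemma}\label{key}
Let $(g,J,\zeta(v))\in P_c$. Then the eigenvalues of $X=X(g)$ are the numbers
$\lambda_a(q)$ for a unique $q\in\cA_c$, and there is an orthonormal basis
$f_1,\dots,f_{2n}$ of $\bC^{2n}$ with
\begin{equation}\label{basis}
Xf_a=\lambda_a(q)f_a,\qquad f_a^\dagger v=1,\qquad Qf_a=f_{a'} .
\end{equation}
\end{lemma}

\begin{proof}
The eigenspaces $E_\lambda$ of $X$ are mutually orthogonal, and $XQX=Q$ gives
$QE_\lambda=E_{1/\lambda}$. For a unit vector $f\in E_\lambda$, the relations
\eqref{C} yield $-2\lambda f^\dagger\zeta(v)f=2\ri y\,f^\dagger Qf$, that is,
\begin{equation}\label{scalar}
\kappa\bigl(|f^\dagger v|^2-1\bigr)+(x-\kappa+y/\lambda)\,f^\dagger Qf=0 .
\end{equation}

We first exclude $\lambda=\pm1$. The involution $Q$ is traceless and exchanges
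the other eigenspaces in pairs, so it is traceless on $E_1\oplus E_{-1}$. If this
space were nonzero, then $E_1$ or $E_{-1}$ would contain a unit vector with
$Qf=-f$. This vector is orthogonal to $v=Qv$, so \eqref{scalar} would give
$x\pm y=0$, contrary to \eqref{couplings}.

Thus $Qf\in E_{1/\lambda}$ is always orthogonal to $f$, and \eqref{scalar} says
that \emph{every} unit eigenvector satisfies $|f^\dagger v|=1$. An eigenspace of
dimension at least two would contain a unit vector orthogonal to $v$, so the
spectrum is simple. By Sylvester's law of inertia, $X=gDg^\dagger$ has $2m$
positive eigenvalues, and $(*)$ provides $q$. Choose the phase of the unit
eigenvector $f_a$ so that $f_a^\dagger v=1$. Then $Qf_a$ belongs to the eigenvalue
$\lambda_{a'}$ and satisfies $(Qf_a)^\dagger v=1$, so it equals $f_{a'}$.
\end{proof}

\begin{definition}\label{Lax}
For $q\in\cA_c$ and $p\in\cA$, let $J(q,p)=L-\zeta^0$, where
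\begin{equation}\label{L}
L_{aa}=p_a,\qquad
L_{ab}=\frac{(\lambda_a+\lambda_b)\zeta^0_{ab}+2\ri yQ_{ab}}{\lambda_b-\lambda_a}
\quad(a\neq b).
\end{equation}
\end{definition}

Substituting \eqref{lambda} and \eqref{zeta0}, we recognize the matrix of
\cite[Definition 3.3]{AF}:
\begin{equation}\label{entries}
L_{ab}=\begin{cases}
-\ri\kappa\coth(q_a-q_b), & b\neq a,a',\quad \epsilon_a=\epsilon_b,\\
-\ri\kappa\tanh(q_a-q_b), & \epsilon_a\neq\epsilon_b,\\
-\ri(x\cosh2q_a+\epsilon_ay)/\sinh2q_a, & b=a'.
\end{cases}
\end{equation}

\begin{theorem}[Ayadi--Feh\'er]\label{main}
The submanifold
\begin{equation}
S=\{(e^q,J(q,p),\zeta^0)\mid q\in\cA_c,\ p\in\cA\}
\end{equation}
of $P$ is contained in $P_c$, and each orbit of $G_+\times G^+$ in $P_c$ has
exactly one point in $S$. The group $(G_+\times G^+)/Z$ acts freely on $P_c$.
Moreover,
\begin{equation}\label{Darboux}
\Omega|_S=\sum_{j=1}^n dp_j\wedge dq_j ,
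\end{equation}
and $\pi$ maps $S\simeq T^*\cA_c$ symplectomorphically onto
$(P_\red,\Omega_\red)$.
\end{theorem}

\begin{proof}
We first show that $S$ consists of all points of $P_c$ of the form
$(e^q,J,\zeta^0)$ with $q\in\cA_c$. For such a triple, the condition $J\in\cG$
and the first equation of \eqref{C} together say that $L=J+\zeta^0$ satisfies
\begin{equation}\label{sym}
L_{ba}=\overline{L_{ab}},\qquad L_{a'b'}=-L_{ab}.
\end{equation}
The second equation of \eqref{C} then becomes
\begin{equation}
(\lambda_b-\lambda_a)L_{ab}=(\lambda_a+\lambda_b)\zeta^0_{ab}+2\ri yQ_{ab}.
\end{equation}
For $a=b$ both sides vanish, and for $a\neq b$ this is \eqref{L}. The
off-diagonal entries \eqref{entries} visibly obey \eqref{sym}, while on the
diagonal \eqref{sym} means $p\in\cA$. This proves the claim.

Now take any point $(g,J,\zeta(v))\in P_c$. Let $q$ and the unitary matrix
$F=(f_1,\dots,f_{2n})$ be given by Lemma \ref{key}. Suppose that $(\eta,h)$ moves
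the point into $S$. By \eqref{X} and the uniqueness of $q$, we have
$\eta gh^{-1}=e^q$ and $\eta X(g)\eta^{-1}=\diag(\lambda_a(q))$. Hence the $a$th
row of $\eta$ is $c_af_a^\dagger$ with $|c_a|=1$. Then
$\eta v=(c_1,\dots,c_{2n})^T$, and $\zeta(\eta v)=\zeta^0$ forces the $c_a$ to be
equal. Since $\det\eta=1$, we obtain
\begin{equation}\label{gauge}
\eta=cF^\dagger,\qquad h=e^{-q}\eta g,\qquad c^{2n}=\det F .
\end{equation}
Conversely, each pair \eqref{gauge} belongs to $G_+\times G^+$, because $FQ=QF$
by \eqref{basis} and $hDh^\dagger=e^{-q}\eta X(g)\eta^{-1}e^{-q}=D$. It sends $g$
to $e^q$ and $\zeta(v)$ to $\zeta^0$, and so moves the point into $S$ by the first
paragraph. The pairs that do so therefore form exactly one coset of $Z$.
Consequently the orbit meets $S$ in exactly one point, and the stabilizer is $Z$.

On $S$ the component $\zeta$ is constant and
$\langle J,dg\,g^{-1}\rangle=\frac12\sum_ap_a\,dq_a=\sum_jp_j\,dq_j$, which gives
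\eqref{Darboux}. By Remark \ref{MW}, $\pi|_S$ is a smooth bijection onto $P_\red$
that pulls $\Omega_\red$ back to this nondegenerate form. It is thus a bijective
immersion, hence a diffeomorphism.
\end{proof}

\begin{corollary}\label{Liouville}
The smooth functions
\begin{equation}
H_k^\red(q,p)=\frac1{4k}\tr J(q,p)^{2k},\qquad k=1,\dots,n,
\end{equation}
on $T^*\cA_c$ Poisson commute, have complete flows, and are independent on a dense
open set. The first of them is the Hamiltonian \eqref{H}, which is therefore
Liouville integrable.
\end{corollary}

\begin{proof}
The flows \eqref{flow} are complete and preserve all the $H_k$. The projected
flows inherit both properties, which gives completeness and commutativity.

As a polynomial in $p$, the function $H_k^\red$ has top degree part
$\frac1{2k}\sum_jp_j^{2k}$. For each $q$, the polynomial
$\det(\partial H_k^\red/\partial p_j)$ thus has top degree part
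$\det(p_j^{2k-1})=\prod_jp_j\prod_{j<k}(p_k^2-p_j^2)$, which is not identically
zero. Independence follows.

Off the diagonal, $L$ is antisymmetric and $\zeta^0$ is symmetric, and both are
imaginary. Therefore
\[
H_1^\red=\frac12\sum_jp_j^2
+\frac14\sum_{a\neq b}\bigl(|L_{ab}|^2-|\zeta^0_{ab}|^2\bigr).
\]
For $b\neq a,a'$ the summand is $\kappa^2w_{\epsilon_a\epsilon_b}(q_a-q_b)$ by
\eqref{entries}. Each pair $j<k$ accounts for eight such summands, four with
argument $\pm(q_j-q_k)$ and four with argument $\pm(q_j+q_k)$. For each $j$, the
two summands with $\{a,b\}=\{j,j'\}$ are both equal to
\[
\frac{(x-y)^2+2xy(1+\epsilon_j\cosh2q_j)}{\sinh^22q_j}
=\frac{(x-y)^2}{\sinh^22q_j}+xy\,w_{\epsilon_j}(q_j).
\]
Adding up gives \eqref{H}.
\end{proof}

The proof of Theorem \ref{main} also solves the equations of motion of
$H_k^\red$. Given initial data, put $J_0=J(q(0),p(0))$, let $V_k$ be the traceless
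part of $J_0^{2k-1}$, and form the Hermitian matrix
\begin{equation}
X(t)=e^{tV_k}\,e^{2q(0)}D\,e^{tV_k^\dagger}.
\end{equation}
By Lemma \ref{key} its spectrum is simple for all $t$. The free trajectory
\eqref{flow} is brought back to $S$ by \eqref{gauge}, so the solution is
determined by $q(t)\in\cA_c$ and
\begin{equation}\label{solution}
X(t)f_j(t)=\epsilon_je^{2q_j(t)}f_j(t),\qquad
p_j(t)=f_j(t)^\dagger J_0f_j(t),
\end{equation}
where the $f_j(t)$ are unit eigenvectors with arbitrary phases. The rule for
$q(t)$ is the one found in \cite{AF}. The rule for $p(t)$ spares us the
factorization of $e^{tV_k}e^{q(0)}$ in $G_+AG^+$ that is used there for the
momenta of the higher flows.

\section{Conclusion}

We have recovered the reduction theorem of \cite{AF} in full, together with the
integrability of \eqref{H} and the construction of its solutions. The argument is
short because only the group elements allowed by the constraint need to be
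decomposed. For these, \eqref{scalar} excludes multiple eigenvalues in advance,
and the spectral theorem supplies the factorization \eqref{gauge} with no residual
torus left to fix.

Each hypothesis in \eqref{couplings} has a visible role. The condition
$x^2\neq y^2$ removes the eigenvalues $\pm1$ and keeps the particles away from the
origin, while $\kappa\neq0$ separates the remaining eigenvalues and keeps like
particles apart. The restrictions $1\leq m<n$ and $xy\neq0$ made in \cite{AF} were
not needed, so the same proof covers the $SU(n,n)$ reduction with one type of
particle treated in \cite{FP}.

\begin{thebibliography}{99}

\bibitem{Cal}
F.~Calogero, {\it Exactly solvable one-dimensional many-body problems},
Lett. Nuovo Cim. {\bf 13} (1975) 411--416.

\bibitem{OR}
M.A.~Olshanetsky and V.-B.K.~Rogov, {\it Bound states in completely integrable
systems with two types of particles}, Ann. Inst. H. Poincar\'e A {\bf 29} (1978)
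169--177.

\bibitem{Ha}
M.~Hashizume, {\it Geometric approach to the completely integrable Hamiltonian
systems attached to the root systems with signature}, Adv. Stud. Pure Math.
{\bf 4} (1984) 291--330.

\bibitem{FP}
L.~Feh\'er and B.G.~Pusztai, {\it A class of Calogero type reductions of free
motion on a simple Lie group}, Lett. Math. Phys. {\bf 79} (2007) 263--277;
arXiv:math-ph/0609085.

\bibitem{AF}
V.~Ayadi and L.~Feh\'er, {\it An integrable $BC(n)$ Sutherland model with two types
of particles}, J. Math. Phys. {\bf 52} (2011) 103506; arXiv:1105.4552.

\bibitem{Sch}
H.~Schlichtkrull, {\it Harmonic analysis on semisimple symmetric spaces},
pp.~91--225 in: G.~Heckman and H.~Schlichtkrull, Harmonic Analysis and Special
Functions on Symmetric Spaces, Academic Press, 1994.

\bibitem{F}
L.~Feh\'er, {\it An application of the reduction method to Sutherland type
many-body systems}, arXiv:1308.6708.

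\bibitem{P}
B.G.~Pusztai, {\it The hyperbolic $BC_n$ Sutherland and the rational $BC_n$
Ruijsenaars--Schneider--van Diejen models: Lax matrices and duality},
Nucl. Phys. B {\bf 856} (2012) 528--551; arXiv:1109.0446.

\bibitem{KKS}
D.~Kazhdan, B.~Kostant and S.~Sternberg, {\it Hamiltonian group actions and
dynamical systems of Calogero type}, Comm. Pure Appl. Math. {\bf 31} (1978)
481--507.

\bibitem{R}
S.N.M.~Ruijsenaars, {\it Action-angle maps and scattering theory for some
finite-dimensional integrable systems I. The pure soliton case},
Commun. Math. Phys. {\bf 115} (1988) 127--165.

\bibitem{PG}
B.G.~Pusztai and T.F.~G\"orbe, {\it Lax representation of the hyperbolic van Diejen
dynamics with two coupling parameters}, arXiv:1603.06710.

\bibitem{MW}
J.~Marsden and A.~Weinstein, {\it Reduction of symplectic manifolds with symmetry},
Rep. Math. Phys. {\bf 5} (1974) 121--130.

\bibitem{OrtRat}
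J.-P.~Ortega and T.S.~Ratiu, Momentum Maps and Hamiltonian Reduction,
Progress in Mathematics 222, Birkh\"auser, 2004.

\end{thebibliography}

\end{document}
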